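\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lecx}{\le_{\mathrm{cx}}}
\newcommand{\leicx}{\le_{\mathrm{icx}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A direct construction of measurable martingale couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leskel\"a and Vihola showed that two probability kernels from an
arbitrary measurable space to $\R^d$ which are pointwise in convex
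(resp.\ increasing convex) order can be coupled by a kernel of
martingale (resp.\ submartingale) laws. We give a short proof in which
the coupling is a limit of directional derivatives of a superhedging
functional. The coupling is measurable because only countable infima
and limits are taken. Beyond basic measure theory, the proof needs only
the Riesz representation theorem. It uses no selection or projection
theorem and no topology on measures, and it proves Strassen's
martingale coupling theorem instead of assuming it. The conditional
coupling theorem and the existence of measurable optimal martingale
transport plans follow from the same construction.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

\subsection{Convex orders and martingale couplings}

Convex orders compare distributions by how spread out they are. Let
$\mu$ and $\nu$ be Borel probability measures on $\R^d$, and abbreviate
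$\mu(\phi)=\int\phi\,\ud\mu$. The \emph{convex order} $\mu\lecx\nu$
means that $\mu(\phi)\le\nu(\phi)$ for every convex
$\phi:\R^d\to\R_+$. The \emph{increasing convex order} $\mu\leicx\nu$
asks this only of those convex $\phi$ which are nondecreasing in each
coordinate.

Both orders can be realised by couplings. Write $\mM_2(\R^d)$ for the
set of laws of pairs $(X,Y)$ of integrable random vectors in $\R^d$
with $\E(Y\mid X)=X$ almost surely, and $\mM_2^*(\R^d)$ for the set
obtained by requiring $\E(Y\mid X)\ge X$ instead. Inequalities between
vectors are read coordinatewise.

\begin{theorem}[Strassen \cite{strassen}]
\label{th:strassen}
Let $\mu$ and $\nu$ have finite first moments. Then $\mu\lecx\nu$
(resp.\ $\mu\leicx\nu$) if and only if some element of $\mM_2(\R^d)$
(resp.\ $\mM_2^*(\R^d)$) has marginals $\mu$ and $\nu$.
\end{theorem}

\subsection{Main results}

Let $S$ be any measurable space. A \emph{probability kernel} $P$ from
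$S$ to $\R^d$ is a family $(P_\theta)_{\theta\in S}$ of probability
measures such that $P_\theta(B)$ is measurable in $\theta$ for each
Borel set $B$. It has \emph{finite first moments} if each $P_\theta$
does. A \emph{pointwise coupling} of two kernels $P$ and $Q$ is a
probability kernel $R$ from $S$ to $\R^d\times\R^d$ such that
$R_\theta$ has marginals $P_\theta$ and $Q_\theta$ for every $\theta$.

The purpose of this paper is to give a simple proof of the following
result.

\begin{theorem}[Leskel\"a and Vihola {\cite[Theorem 1.3]{lv}}]
\label{th:kernel}
Let $P$ and $Q$ be probability kernels from $S$ to $\R^d$ with finite
first moments.
\begin{enumerate}[(i)]
\item A pointwise coupling $R$ with $R_\theta\in\mM_2(\R^d)$ for every
$\theta$ exists if and only if $P_\theta\lecx Q_\theta$ for every
$\theta$.
\item A pointwise coupling $R$ with $R_\theta\in\mM_2^*(\R^d)$ for every
$\theta$ exists if and only if $P_\theta\leicx Q_\theta$ for every
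$\theta$.
\end{enumerate}
\end{theorem}

The proof does not use Theorem~\ref{th:strassen}, which is recovered
when $S$ is a single point.

We also obtain the conditional form of the theorem. Let $X$ and $Y$ be
integrable random vectors in $\R^d$ and $Z$ a random element of $S$,
all on one probability space. The notation $X\mid Z\lecx Y\mid Z$
(resp.\ $X\mid Z\leicx Y\mid Z$) means that
$\E(\phi(X)\mid Z)\le\E(\phi(Y)\mid Z)$ almost surely whenever
$\phi:\R^d\to\R$ is convex (resp.\ increasing and convex) and both
$\phi(X)$ and $\phi(Y)$ are integrable.

\begin{theorem}[Leskel\"a and Vihola {\cite[Theorem 1.4]{lv}}]
\label{th:conditional}
The relation $X\mid Z\lecx Y\mid Z$ (resp.\ $X\mid Z\leicx Y\mid Z$)
holds if and only if there is a random triple $(\hat X,\hat Y,\hat Z)$
such that $(\hat X,\hat Z)$ has the law of $(X,Z)$, $(\hat Y,\hat Z)$
has the law of $(Y,Z)$, and almost surely
\[
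 \E(\hat Y\mid\hat X,\hat Z)=\hat X
 \qquad\big(\text{resp.\ } \E(\hat Y\mid\hat X,\hat Z)\ge\hat X\big).
\]
\end{theorem}

\subsection{Related work}

The proof in \cite{lv} studies the set of martingale couplings of
$P_\theta$ and $Q_\theta$. This set is nonempty by Strassen's theorem
and is shown to be compact in the Wasserstein metric. Its measurable
dependence on $\theta$ is derived from the Kantorovich--Rubinstein
duality and Novikov's projection theorem, and the theorem of Kuratowski
and Ryll-Nardzewski \cite{krn} then selects a point from it. Selection
theorems are also the usual tool for parametrised optimal transport;
see Zaev \cite{zaev}, who allows linear constraints, Bogachev and
Malofeev \cite{bm}, and Toneian \cite{toneian}. As in
\cite[Remark~3.7]{toneian}, projection and selection can be merged into
one appeal to the Arsenin--Kunugui theorem. For
Theorem~\ref{th:kernel} this would shorten the text, but the argument
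would still rest on Strassen's theorem, on compactness of sets of
couplings, and on descriptive set theory.

We work on the dual side. The set of couplings varies with $\theta$,
whereas the set of superhedges of a given function does not: only their
prices vary. The infimum of the prices can therefore be taken over one
countable set for all $\theta$, and a single construction gives both
existence and measurability.

The ingredients are classical. Producing couplings from linear
minorants of a sublinear functional goes back to Strassen
\cite{strassen}, as does bringing in the order through a convex
envelope; see also Edwards \cite{edwards} for transport duality by the
Hahn--Banach theorem. The functional \eqref{eq:price} is the
superhedging price of martingale transport, as in Beiglb\"ock,
Henry-Labord\`ere and Penkner \cite{bhp} and Bartl, Cheridito, Kupper
and Tangpi \cite{bckt}. Lemma~\ref{lem:minorant} is a known fact too.
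It expresses, in terms of support functions, the selection of a point
from a compact convex set by passing to successive faces, for which see
Valadier \cite{valadier} and the later work \cite{ckr}. We prove it in
full, by the iterated directional derivatives which Borwein and Lewis
\cite[Section~3.1]{bl} use in finite dimensions. The contribution here
is the combination of these ideas into a proof of
Theorem~\ref{th:kernel}, which we have not seen elsewhere.

\subsection{Outline}

Section~\ref{sec:hedging} introduces the superhedging functional.
Section~\ref{sec:proofs} reduces it to a linear functional, identifies
that functional as a coupling, and deduces Theorems~\ref{th:kernel}
and~\ref{th:conditional}. Section~\ref{sec:extensions}, which these
proofs do not need, treats optimal transport plans.

\section{Convex orders and superhedging}
\label{sec:hedging}

\subsection{Definitions and notation}

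To treat the two orders together, let $(\preceq,\mM,K)$ stand for
either
\[
 \big(\lecx,\ \mM_2(\R^d),\ \R^d\big)
 \qquad\text{or}\qquad
 \big(\leicx,\ \mM_2^*(\R^d),\ \R_+^d\big).
\]
A probability measure $\lambda$ on $\R^d\times\R^d$ with finite first
moments belongs to $\mM$ if and only if
\begin{equation}
\label{eq:test}
 \int h(x)\cdot(y-x)\,\lambda(\ud x,\ud y)\ge0
 \quad\text{for all bounded continuous $h:\R^d\to K$.}
\end{equation}
Indeed, both conditions say that the finite signed measures
$B\mapsto\int\ind_B(x)(y_i-x_i)\,\ud\lambda$, $i=1,\dots,d$, are zero
(resp.\ nonnegative).

Put $w(x,y)=1+|x|+|y|$ and define the normed spaces
\begin{align*}
 U&=\Big\{a\in C(\R^d):\ \frac{a(x)}{1+|x|}
      \text{ has a finite limit as }|x|\to\infty\Big\},
 &\|a\|&=\sup_x\frac{|a(x)|}{1+|x|},\\
 V&=\big\{f:\ f/w\in C_0(\R^d\times\R^d)\big\},
 &\|f\|&=\sup|f|/w,
\end{align*}
where $C_0$ denotes the continuous functions vanishing at infinity.
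Each space contains all bounded continuous functions on its domain.
Each is separable, because division by the weight embeds it
isometrically in the continuous functions on a compact metric space,
the one-point compactification of the domain.

A functional $q:V\to\R$ is \emph{sublinear} if $q(f+g)\le q(f)+q(g)$
and $q(tf)=tq(f)$ for $t\ge0$. A family $(q_\theta)_{\theta\in S}$ of
functionals is \emph{measurable} if $\theta\mapsto q_\theta(f)$ is
measurable for each $f\in V$.

\subsection{The superhedging functional}

For $f\in V$, let $H(f)$ be the set of pairs $(a,b)\in U\times U$ such
that, for some bounded continuous $h:\R^d\to K$,
\begin{equation}
\label{eq:hedge}
 f(x,y)+h(x)\cdot(y-x)\le a(x)+b(y)\qquad\text{for all $x,y\in\R^d$.}
\end{equation}
These are the \emph{superhedges} of $f$. Given probability kernels $P$
and $Q$ from $S$ to $\R^d$ with finite first moments, set
\begin{equation}
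\label{eq:price}
 p_\theta(f)=\inf\big\{P_\theta(a)+Q_\theta(b):\ (a,b)\in H(f)\big\}.
\end{equation}

\begin{lemma}
\label{lem:price}
The family $p_\theta:V\to[-\infty,\infty)$ is measurable, and
$p_\theta(f)\le C_\theta\|f\|$ with $C_\theta<\infty$. If
$p_\theta(0)=0$, then $p_\theta$ is real-valued and sublinear.
\end{lemma}

\begin{proof}
The bound comes from $a(x)=\|f\|(1+|x|)$, $b(y)=\|f\|\,|y|$ and $h=0$.

As a subset of a separable metric space, $H(f)$ has a countable dense
subset $D(f)$, and this set does not depend on $\theta$. The price
$P_\theta(a)+Q_\theta(b)$ is continuous in $(a,b)$, since first moments
are finite, so the infimum in \eqref{eq:price} may be taken over
$D(f)$. The price is also measurable in $\theta$, and hence so is
$p_\theta(f)$.

Since $K$ is a convex cone, $H(f)+H(g)\subset H(f+g)$ and $H(tf)=tH(f)$
for $t>0$. Thus $p_\theta$ is subadditive and positively homogeneous.
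If $p_\theta(0)=0$, then $0\le p_\theta(f)+p_\theta(-f)$ excludes the
value $-\infty$.
\end{proof}

The order enters the construction only through the next lemma.

\begin{lemma}
\label{lem:order}
For each $(a,b)\in H(0)$ there is a convex $\phi:\R^d\to\R$, increasing
if $K=\R^d_+$, with $-a\le\phi\le b$. Consequently
$P_\theta\preceq Q_\theta$ implies $p_\theta(0)=0$.
\end{lemma}

\begin{proof}
With $h$ as in \eqref{eq:hedge} for $f=0$, let
\[
 \phi(y)=\sup_{x\in\R^d}\big[h(x)\cdot(y-x)-a(x)\big].
\]
This is a supremum of affine functions with gradients in $K$. It is at
most $b(y)$ by \eqref{eq:hedge}, and at least $-a(y)$ by taking $x=y$.
In particular $|\phi|$ grows at most linearly.

If $P_\theta\preceq Q_\theta$, apply the order to $\max(\phi+n,0)$,
subtract $n$ and let $n\to\infty$ to get
$P_\theta(\phi)\le Q_\theta(\phi)$. Then
$P_\theta(a)+Q_\theta(b)\ge Q_\theta(\phi)-P_\theta(\phi)\ge0$. As
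$(0,0)\in H(0)$, it follows that $p_\theta(0)=0$.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

Two steps remain. We first find linear functionals below $p_\theta$
which depend measurably on $\theta$, and then check that any such
family is a coupling of the required kind.

\subsection{Measurable linear minorants}

\begin{lemma}
\label{lem:minorant}
Let $(q_\theta)$ be a measurable family of sublinear functionals on $V$
such that $q_\theta(f)\le C_\theta\|f\|$ with $C_\theta<\infty$. Then
there is a measurable family of linear functionals
$\ell_\theta\le q_\theta$.
\end{lemma}

\begin{proof}
For a sublinear $q$ and $e\in V$, define the directional derivative of
$q$ at $e$ by
\begin{equation}
\label{eq:derivative}
 (T_eq)(f)=\lim_{t\to\infty}\big[q(f+te)-tq(e)\big].
\end{equation}
By sublinearity the bracket is nonincreasing in $t\ge0$ and lies
between $-q(-f)$ and $q(f)$. So the limit is finite and $T_eq\le q$.
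The bracket for $f+g$ at $2t$ is at most the sum of the brackets for
$f$ and $g$ at $t$, and the bracket for $sf$ at $st$ is $s$ times that
for $f$ at $t$. Hence $T_eq$ is sublinear. Substituting $f=\pm e$ gives
$(T_eq)(\pm e)=\pm q(e)$.

Fix a dense sequence $e_1,e_2,\dots$ in $V$, and let
\[
 q_\theta^0=q_\theta,\qquad
 q_\theta^n=T_{e_n}q_\theta^{n-1},\qquad
 \ell_\theta(f)=\lim_{n\to\infty}q_\theta^n(f).
\]
The sequence is nonincreasing and
$q_\theta^n(f)\ge-q_\theta^n(-f)\ge-q_\theta(-f)$, so $\ell_\theta$ is
finite, sublinear and at most $q_\theta$. The limit in
\eqref{eq:derivative} can be taken along the integers. By induction
each family $(q_\theta^n)$ is therefore measurable, and so is
$(\ell_\theta)$.

For every $n$,
\[
 0\le\ell_\theta(e_n)+\ell_\theta(-e_n)
  \le q_\theta^n(e_n)+q_\theta^n(-e_n)=0.
\]
Moreover $\ell_\theta$ is continuous, as
$\ell_\theta(f)-\ell_\theta(g)\le\ell_\theta(f-g)\le C_\theta\|f-g\|$.
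Thus $\ell_\theta(-f)=-\ell_\theta(f)$ for all $f\in V$. Subadditivity
applied to $-f$ and $-g$ now gives
$\ell_\theta(f+g)\ge\ell_\theta(f)+\ell_\theta(g)$, so $\ell_\theta$ is
linear.
\end{proof}

\subsection{From linear functionals to couplings}

We use the Riesz representation theorem in the following form: a
bounded positive linear functional on $C_0(\R^m)$ is the integral with
respect to a finite positive Borel measure
\cite[Theorems 2.14 and 6.19]{rudin}.

\begin{lemma}
\label{lem:coupling}
Let $(\ell_\theta)$ be a measurable family of linear functionals on $V$
with $\ell_\theta\le p_\theta$. Then $P$ and $Q$ have a pointwise
coupling $R$ such that $R_\theta\in\mM$ and
$R_\theta(f)=\ell_\theta(f)$ for all $\theta\in S$ and $f\in V$.
\end{lemma}

\begin{proof}
If $f\le0$, then $(0,0)\in H(f)$ and so $\ell_\theta(f)\le0$. Thus
$g\mapsto\ell_\theta(wg)$ is a positive linear functional on
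$C_0(\R^d\times\R^d)$, and it is bounded by Lemma~\ref{lem:price}. Let
$m_\theta$ be the measure representing it, and put
$\ud R_\theta=w^{-1}\ud m_\theta$. Then $R_\theta(w)<\infty$ and
\begin{equation}
\label{eq:dominated}
 R_\theta(f)=\ell_\theta(f)\le P_\theta(a)+Q_\theta(b)
 \qquad\text{for all $f\in V$ and $(a,b)\in H(f)$.}
\end{equation}

\emph{Marginals.} Let $f(x,y)=a(x)+b(y)$ with $a$ and $b$ bounded and
continuous. Since $\pm(a,b)\in H(\pm f)$, \eqref{eq:dominated} gives
$R_\theta(f)=P_\theta(a)+Q_\theta(b)$. So $R_\theta$ is a probability
measure with marginals $P_\theta$ and $Q_\theta$.

\emph{Martingale property.} By scaling it is enough to check
\eqref{eq:test} when $|h|\le1$. Let $g(x,y)=-h(x)\cdot(y-x)$, let
$g_n=\max(-2n,\min(g,2n))\in V$, and let $u_n(x)=\max(|x|-n,0)$, so
that $u_n\in U$. From $|g(x,y)|\le|x|+|y|$ we get
\[
 g_n(x,y)-g(x,y)\le\max\big(|g(x,y)|-2n,\,0\big)\le u_n(x)+u_n(y),
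\]
which says that $(u_n,u_n)\in H(g_n)$. Hence
$R_\theta(g_n)\le P_\theta(u_n)+Q_\theta(u_n)$. Dominated convergence
on both sides yields $R_\theta(g)\le0$, which is \eqref{eq:test}.

\emph{Measurability.} The map
$\theta\mapsto R_\theta(f)=\ell_\theta(f)$ is measurable for bounded
continuous $f$. Therefore $\theta\mapsto R_\theta(B)$ is measurable for
open $B$ by monotone convergence, and for Borel $B$ by the
$\pi$--$\lambda$ theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{th:kernel}}

Let $P_\theta\preceq Q_\theta$ for all $\theta$. By
Lemmas~\ref{lem:price} and~\ref{lem:order}, the family $(p_\theta)$
meets the assumptions of Lemma~\ref{lem:minorant}. That lemma provides
a measurable family of linear functionals $\ell_\theta\le p_\theta$,
and Lemma~\ref{lem:coupling} turns it into the required coupling.

Conversely, let $(X,Y)$ have law $R_\theta\in\mM$, and let $\phi\ge0$
be convex (resp.\ increasing and convex). Jensen's inequality gives
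$\phi(X)\le\phi(\E(Y\mid X))\le\E(\phi(Y)\mid X)$, and taking
expectations gives $P_\theta(\phi)\le Q_\theta(\phi)$. \qed

\subsection{Proof of Theorem~\ref{th:conditional}}

Suppose that $X\mid Z\preceq Y\mid Z$. Let $\mu$ be the law of $Z$, and
let the kernels $P$ and $Q$ be regular conditional distributions of $X$
and $Y$ given $Z$. These exist for any $S$, because $X$ and $Y$ take
values in $\R^d$ \cite[Theorem 6.3]{kallenberg}. Their first moments
are finite outside a measurable $\mu$-null set, on which we reset
$P_\theta=Q_\theta=\delta_0$.

Take $(a,b)$ in the countable set $D(0)$ from the proof of
Lemma~\ref{lem:price}, and take $\phi$ from Lemma~\ref{lem:order}.
Since $|\phi|$ grows at most linearly, the hypothesis applies to
$\phi$, and
\[
 P_\theta(a)+Q_\theta(b)\ge Q_\theta(\phi)-P_\theta(\phi)\ge0
 \qquad\text{for $\mu$-almost every $\theta$.}
\]
Hence the measurable set $\{\theta:p_\theta(0)\ne0\}$ is $\mu$-null.
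After resetting $P_\theta=Q_\theta=\delta_0$ there as well, we have
$p_\theta(0)=0$ for all $\theta$. Lemmas~\ref{lem:price},
\ref{lem:minorant} and~\ref{lem:coupling} give a pointwise coupling $R$
with every $R_\theta\in\mM$.

Let $(\hat X,\hat Y,\hat Z)$ have law
$R_\theta(\ud x,\ud y)\,\mu(\ud\theta)$. Then $(\hat X,\hat Z)$ and
$(\hat Y,\hat Z)$ have the required laws. For measurable
$B\subset\R^d\times S$,
\[
 \E\big[(\hat Y-\hat X)\ind_B(\hat X,\hat Z)\big]
 =\int\mu(\ud\theta)\int(y-x)\ind_B(x,\theta)\,R_\theta(\ud x,\ud y).
\]
The inner integral is zero (resp.\ nonnegative) for every $\theta$,
which proves the claim about $\E(\hat Y\mid\hat X,\hat Z)$.

Conversely, take such a triple and a function $\phi$ as in the
definition of the conditional order. By Jensen's inequality,
$\phi(\hat X)\le\E(\phi(\hat Y)\mid\hat X,\hat Z)$. Multiplying by
$\ind_B(\hat Z)$ and taking expectations shows that
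$\E[\phi(X)\ind_B(Z)]\le\E[\phi(Y)\ind_B(Z)]$ for all measurable
$B\subset S$. Thus $X\mid Z\preceq Y\mid Z$. \qed

\section{Extension to optimal transport}
\label{sec:extensions}

Applying Lemma~\ref{lem:minorant} to a functional smaller than
$p_\theta$ imposes further constraints on the coupling. In this way we
recover the measurable optimal plans of \cite[Proposition 5.4]{lv},
together with their submartingale counterpart.

\begin{proposition}
\label{prop:transport}
Let $P$ and $Q$ have finite first moments and satisfy
$P_\theta\preceq Q_\theta$ for all $\theta$. Let
$c:\R^d\times\R^d\to(-\infty,\infty]$ be lower semicontinuous, with
$c\ge-Cw$ for a constant $C$. Then there is a pointwise coupling $R$
such that, for every $\theta$, the measure $R_\theta$ lies in $\mM$ and
minimises $\lambda(c)$ among all couplings $\lambda\in\mM$ of
$P_\theta$ and $Q_\theta$.
\end{proposition}

\begin{proof}
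The marginals determine $\lambda(w)$, so we may assume $c\ge0$. Choose
bounded continuous functions $0\le c_n\uparrow c$, and define the
measurable function
\[
 v_\theta=\sup_n\big[-p_\theta(-c_n)\big]\in[0,\infty].
\]
For any competitor $\lambda$, integrating \eqref{eq:hedge} and using
\eqref{eq:test} gives $\lambda(-c_n)\le p_\theta(-c_n)$, and so
$\lambda(c)\ge v_\theta$. It remains to achieve
$R_\theta(c)\le v_\theta$.

Put $q_\theta=p_\theta$ if $v_\theta=\infty$, and otherwise
\[
 q_\theta(f)=\inf_{n\ge1,\ t\ge0}\big[p_\theta(f-tc_n)+tv_\theta\big].
\]
Then $-p_\theta(-f)\le q_\theta(f)\le p_\theta(f)$: the upper bound is
the case $t=0$, and the lower bound follows from
$-tv_\theta\le p_\theta(-tc_n)\le p_\theta(f-tc_n)+p_\theta(-f)$. The
functional $p_\theta$ is monotone, so the bracket is nonincreasing in
$n$. Two brackets can therefore be added at a common $n$, which shows
that $q_\theta$ is subadditive. Rescaling $t$ shows that it is
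positively homogeneous. As $p_\theta$ is continuous, $t$ may be
restricted to the rationals, so the family $(q_\theta)$ is measurable.

Lemmas~\ref{lem:minorant} and~\ref{lem:coupling} now give a pointwise
coupling with $R_\theta\in\mM$ and $R_\theta(f)\le q_\theta(f)$ for
$f\in V$. If $v_\theta<\infty$, the choice $t=1$ shows that
$R_\theta(c_n)\le q_\theta(c_n)\le v_\theta$, and monotone convergence
gives $R_\theta(c)\le v_\theta$. If $v_\theta=\infty$, there is nothing
to prove.
\end{proof}

\begin{remark}
Unconstrained transport corresponds to $K=\{0\}$. Condition
\eqref{eq:test} is then void and the function $\phi$ of
Lemma~\ref{lem:order} is constant, so $p_\theta(0)=0$ holds without any
order assumption. The same proof yields measurable optimal plans among
all couplings of $P_\theta$ and $Q_\theta$.
\end{remark}

\end{document}
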